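\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rems}{Remarks}

\begin{document}

\title{The components of the fibre of the Bott-Samelson resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gaussent, the fibre of a Bott-Samelson resolution over a torus fixed point is a disjoint union of affine spaces. We show that, up to a smooth rational factor, every quasi-projective scheme over $\Z$ is an open subscheme of the intersection of three irreducible components of such a fibre in type $A$. Hence, in general, no cellular decomposition of the fibre is a stratification. Each component is rational, but two components can already meet in a variety which is not unirational.
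\end{abstract}

\section{Introduction}

This paper studies how the cells of the fibre of a Bott-Samelson resolution fit together. Gaussent [G01] (see also the corrections [G03]) decomposed the fibre over a torus fixed point into finitely many affine spaces. H\"arterich [H\"a, Proposition 2.1] described these cells as graphs of polynomial maps. The decomposition has been extended to affine flag varieties by de Cataldo, Haines and Li [CHL, Theorem 2.5.2], to the integers by Haines [Hai], and to the derived fibre over the base point by Eberhardt [E].

The natural strengthening is that the cells should form a stratification, that is, that the closure of a cell should be a union of cells. This is asserted in Proposition 7 of the 2001 preprint of [G01], and Haines points out after [Hai, Corollary 1.2] that he does not prove it for his pavings. It is known to fail for the usual cells of the whole Bott-Samelson variety [H\"a, \S1] and for Deodhar's decomposition [Du]. These examples leave open the possibility of choosing better cells. We exclude this possibility by a universality theorem, in the sense of Mn\"ev [Mn] and Vakil [V], for subschemes attached intrinsically to the fibre.

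We work with $G=PGL_N$ and its variety of complete flags. Schemes are of finite type over $\Z$, or over a field when this is indicated. Fibres and intersections are scheme-theoretic, and irreducible components carry their reduced structure. A fibre is called \emph{rectangular} if it belongs to the resolution of the Schubert variety of a permutation $(m+1,\dots,m+r,1,\dots,m)$. We write $S'\succ S$ if an open subscheme of $S'$ maps onto $S$ with irreducible fibres and is locally an open subscheme of $S\times\A^d$ (Definition 1). Finally, for a scheme $Z$ over a ring $k$, we denote by $Z^{[e]}$ the locus where the tangent space has dimension at least $e$, defined by the $(e-1)$-th Fitting ideal of $\Omega_{Z/k}$. Our main result (Theorem 2, section 4) is the following.

\bigskip

{\bf Theorem. }{\it Let $Y$ be a quasi-projective scheme over $\Z$. For each of the properties below, there is a rectangular fibre $\F$ such that $\F_k$ has this property for $k=\Z$ and for every field $k$.

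i) There are three irreducible components with $Z_1\cap Z_2\cap Z_3\succ Y_k$.

ii) There are an irreducible component $Z$ and an integer $e$ with $Z^{[e]}\succ Y_k$.

iii) The subscheme $W$ defined by the annihilator of the cube of the nilradical satisfies $W\succ Y_k$.}

\bigskip

It follows that some fibres have no stratification by unirational varieties (Corollary 1). By Gaussent's theorem each component is rational, so i) cannot hold with a single component. Rationality is already lost with two components (Theorem 3). We do not know whether two components suffice for every $Y$.

The paper is arranged as follows. In \S2, we define the relation $\succ$ and recall the description of the fibre by flags. In \S3, we pass from rectangular fibres to commutative grids of matrices, and we show that such grids can impose any system of equations with indeterminate coefficients. In \S4, we apply this to the irreducible components.

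\section{Preliminaries}

\subsection{Stable Projections}

\begin{dfn}
A \emph{stable projection} is a surjective morphism $\rho:U\to S$ with irreducible fibres, such that $U$ is covered by open subschemes which are $S$-isomorphic to open subschemes of affine spaces $\A^d_S$. We write $S'\succ S$ if there is a stable projection from an open subscheme $U$ of $S'$ to $S$.
\end{dfn}

Vector bundles, flag bundles and bundles of frames are stable projections. So is any open subscheme of a stable projection which meets every fibre. Stable projections are smooth and are preserved by composition and base change. In particular, $\succ$ is transitive.

Let $U\subset S'$ and $\rho$ be as in the definition, and let $Z$ be an irreducible component of $S$. Since $\rho$ is smooth with irreducible fibres, $\rho^{-1}(Z)$ is an integral scheme and a component of $U$. It is therefore equal to $Z'\cap U$ for a component $Z'$ of $S'$, and $Z'$ is birational to some $Z\times\A^d$. Smoothness also gives $Z'^{[e+d]}\cap U=\rho^{-1}(Z^{[e]})$, and shows that the powers of the nilradical and their annihilators commute with $\rho^*$. Consequently:
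\begin{equation}\label{transfer}
\text{each of the properties i), ii), iii) passes from $S$ to $S'$ if $S'\succ S$.}
\end{equation}

\subsection{Galleries of Flags}

Let $\mathbf i=(i_1,\dots,i_r)$ be a word in $\{1,\dots,N-1\}$, not necessarily reduced. The Bott-Samelson scheme [De] classifies the galleries $(F^0,\dots,F^r)$ of complete flags of subbundles of $\OO^N$, where $F^0$ is the standard flag and $F^t_a=F^{t-1}_a$ for $a\ne i_t$; see also [Ma]. For a permutation $u$, the fibre $\F(\mathbf i,u)$ is defined by $F^r=uF^0$. After renumbering the basis, the galleries of type $\mathbf i$ between any two coordinate flags form such a fibre.

A family of subbundles $(V_{ij})$ is \emph{increasing} if $V_{ij}\subset V_{i'j'}$ whenever $i\le i'$ and $j\le j'$. The permutation $(m+1,\dots,m+r,1,\dots,m)$ has the reduced word
$$(m,\dots,1,\ \ m+1,\dots,2,\ \ \dots,\ \ m+r-1,\dots,r).$$
Its letters push a lattice path across the squares of the rectangle $[0,m]\times[0,r]$, one square at a time, and each letter introduces one new subspace. Thus a rectangular fibre is the scheme of increasing families
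$$V_{ij}\subset\OO^{m+r},\qquad \rk V_{ij}=i+j,\qquad 0\le i\le m,\quad 0\le j\le r,$$
whose members on the boundary of the rectangle are prescribed coordinate subspaces.

\section{Commutative Grids}

\subsection{Reduction to the Rectangular Word}

The proof below enlarges a quiver Grassmannian by projective and injective summands, in the spirit of [CFR].

\begin{prop}\label{rect}
For every non-empty fibre $\F(\mathbf i,u)$, there is a rectangular fibre $\F$ with $\F\succ\F(\mathbf i,u)$.
\end{prop}

\begin{proof}
Let $\mathbf i$ have length $r$ and let its flags lie in $E=\OO^n$. The case $r=0$ is trivial, so we assume $r\ge1$.

We first arrange the gallery on a rectangle. Define sets $\Pi_0,\dots,\Pi_r$ of $n$ real numbers as follows. The set $\Pi_0$ is arbitrary. If $\Pi_{t-1}=\{c_1<\dots<c_n\}$ and $a=i_t$, then $\Pi_t$ is obtained by removing $p_t=c_{a+1}$ and adding a number $q_t$, never used before, with $c_{a-1}<q_t<c_a$ (where $c_0=-\infty$). Relabel the $m=n+r$ numbers used as $1,\dots,m$, preserving their order. For $0\le i\le m$ and $0\le j\le r$, put
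$$d(i,j)=\#\{c\in\Pi_j,\ c\le i\}.$$

Consider the increasing families $K_{ij}\subset E$ of rank $d(i,j)$. For fixed $j$, such a family is a complete flag $F^j$ with repeated members. The difference $d(i,t)-d(i,t-1)$ is $1$ for $q_t\le i<p_t$ and is $0$ otherwise. For the latter values of $i$, the inclusions $K_{i,t-1}\subset K_{i,t}$ say exactly that $F^{t-1}_b=F^t_b$ for all $b\ne a$. The remaining inclusions are $F^{t-1}_{a-1}\subset F^t_a$ and $F^{t-1}_a\subset F^t_{a+1}$, which follow from these equalities. Hence $\F(\mathbf i,u)$ is the scheme of these families $K$, with prescribed boundary.

Now let $E'$ and $E''$ be free with bases $g_1,\dots,g_r$ and $f_1,\dots,f_r$, and set
$$E'_{ij}=\langle g_t,\ q_t\le i\text{ or }t\le j\rangle,\qquad
E''_{ij}=\langle f_t,\ p_t\le i\text{ and }t\le j\rangle.$$
The set $\{1,\dots,m\}$ is the disjoint union of $\Pi_j$, $\{p_t,\ t\le j\}$ and $\{q_t,\ t>j\}$. Therefore
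$$\rk E'_{ij}+d(i,j)+\rk E''_{ij}=i+j.$$
Let $\F$ be the rectangular fibre in $E'\oplus E\oplus E''$ with boundary values $E'_{ij}\oplus K_{ij}\oplus E''_{ij}$. For any point $V$ of $\F$, the bundle $V_{ij}$ contains $E'_{i0}+E'_{0j}=E'_{ij}$, and its projection to $E''$ lies in $E''_{ir}\cap E''_{mj}=E''_{ij}$.

Let $U\subset\F$ be the open subscheme where each map $V_{ij}\to E''_{ij}$ is surjective, with kernel $V'_{ij}$ say, and each map $V'_{ij}/E'_{ij}\to E$ is the inclusion of a subbundle $K_{ij}$. The family $K$ is a point of $\F(\mathbf i,u)$. We describe the morphism $V\mapsto K$ in two steps.

Given $K$, the $V'_{ij}$ correspond to compatible maps $K_{ij}\to E'/E'_{ij}$ which vanish on the boundary. The coefficient of $g_t$ is defined for $i<q_t$ and $j<t$. It amounts to one linear form on $K_{q_t-1,t-1}$, and the boundary condition says that this form vanishes on $K_{q_t-1,0}$. So the choices of $V'$ form the vector bundle $\bigoplus_t(K_{q_t-1,t-1}/K_{q_t-1,0})^*$.

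Given $V'$, the $V_{ij}$ correspond to compatible maps $E''_{ij}\to(E'\oplus E)/V'_{ij}$ which vanish on the boundary. The image of $f_t$ is determined by its value at $(p_t,t)$, and the boundary condition says that it becomes zero at $(p_t,r)$. So the choices of $V$ form the vector bundle $\bigoplus_tV'_{p_t,r}/V'_{p_t,t}$.

Thus $U\to\F(\mathbf i,u)$ is a composite of two vector bundles.
\end{proof}

\subsection{Grids of Matrices}

Let $d$ be a function from $\{1,\dots,m\}\times\{1,\dots,n\}$ to the non-negative integers. We denote by $R(d)$ the scheme of all commutative diagrams of matrices $M_{ij}\to M_{i+1,j}$ and $M_{ij}\to M_{i,j+1}$, where $M_{ij}=\OO^{d(i,j)}$. We replace matrices by subspaces as Zelevinsky [Z] does for a single column.

\begin{prop}\label{grid}
For every $d$, there is a rectangular fibre $\F$ with $\F\succ R(d)$.
\end{prop}

\begin{proof}
For a vertex $c$ of the grid, put $E_c=\OO^{d(c)}$ and $P_c=\bigoplus_{c'\le c}E_{c'}$. A commutative diagram gives compatible maps $P_c\to M_c$, equal to the identity on $E_c$. Their kernels $K_c$ form an increasing family of complements to the $E_c$. Conversely, such a family gives back the diagram $(P_c/K_c)$. Thus $R(d)$ is open in the scheme $\mathcal K$ of increasing families $K_c\subset P_c$ of corank $d(c)$.

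Extend these families to $[0,m+1]\times[0,n+1]$ by setting $K_{ij}=0$ if $ij=0$, and $K_{ij}=P_{\min(i,m),\min(j,n)}$ on the rest of the boundary. Since $P_{ij}=P_{mj}\cap P_{in}$, the inclusions $K_c\subset P_c$ become automatic. So $\mathcal K$ is a scheme of increasing families with given ranks and prescribed coordinate boundary.

Choose lattice paths $\gamma_0,\dots,\gamma_s$ from $(0,0)$ to $(m+1,n+1)$ which sweep the rectangle one square at a time. Let $I_t$ be the set of the ranks of the $K_c$ for $c\in\gamma_{t-1}\cap\gamma_t$. Fix complete coordinate flags $F^0$ and $F^s$ refining the families along $\gamma_0$ and $\gamma_s$. Let $\mathcal K'$ be the scheme of sequences of complete flags $F^0,F^1,\dots,F^s$ with $F^{t-1}_a=F^t_a$ for $a\in I_t$. The paths through a given vertex are consecutive, and every edge lies on some path. Hence we may define $K_c$ as the member of the right rank of $F^t$, for any $t$ with $c\in\gamma_t$. This makes $\mathcal K'$ a product of flag bundles over $\mathcal K$.

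Let $w_t$ be the longest element of the group generated by the simple reflections with index outside $I_t$. For each $t$, choose a further flag in relative position $w_t$ with both $F^{t-1}$ and $F^t$. These choices form an open subscheme of a product of flag bundles over $\mathcal K'$, which meets every fibre. Two flags in relative position $w_t$ are joined by a unique minimal gallery of a given reduced type, because a Bott-Samelson resolution is an isomorphism over the open cell. The resulting scheme is therefore open in a fibre $\F(\mathbf i,u)$, where $\mathbf i$ is the concatenation of reduced words for $w_1,w_1,\dots,w_s,w_s$. We conclude by Proposition \ref{rect}.
\end{proof}

\subsection{Realizable Chains}

A \emph{chain} on a scheme $S$ is a sequence $M=(M_1\to\dots\to M_n)$ of maps of vector bundles. We put $M_0=M_{n+1}=0$. A matrix is a chain with two terms, and a function is a $1\times1$ matrix. The chain $M\to0\to M'$ is denoted by $M\,|\,M'$, so that a list of chains is itself a chain. We use the same letter for a chain and its pull-backs.

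\begin{dfn}
The pair $(S;M)$ is \emph{realizable} if there are an open subscheme $U$ of some $R(d)$ and a stable projection $U\to S$ with the following property. On $U$, the last column of the grid is isomorphic to a chain obtained from $M_0\to\dots\to M_{n+1}$ by repeating some terms, the copies of a term being joined by identity maps.
\end{dfn}

If $(S;M)$ is realizable, then $\F\succ S$ for some rectangular fibre $\F$, by Proposition \ref{grid}. The empty chain on $\Spec\Z$ is realizable. We will use two immediate facts without further comment. First, $S$ may be replaced by an open subscheme. Secondly, if $S\to S_0$ is a stable projection and $M$ is isomorphic to the pull-back of a chain $M'$, then $(S;M)$ may be replaced by $(S_0;M')$.

\begin{lem}\label{moves}
Let $(S;M)$ be realizable.

i) It remains so if we repeat a term, or if we delete a term and compose the two adjacent maps.

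ii) Let $0\le a\le n$, let $e\ge0$, and let $S'$ be the $S$-scheme of factorizations $M_a\to\OO^e\to M_{a+1}$ of the given map. If $M'$ is the chain with $\OO^e$ inserted, then $(S';M')$ is realizable.
\end{lem}

\begin{proof}
Let $C$ be the last column of the grid. Add a new column with the same ranks, except for rank $e$ in one inner row $i$. Require the new horizontal maps in the other rows to be invertible. By commutativity, the new data consist of these invertible matrices and of a factorization of $C_i\to C_{i+1}$ through $\OO^e$. The new column is isomorphic to $C$ with $C_i$ replaced by $\OO^e$.

In particular, take $e=\rk C_{i+1}$ and require $\OO^e\to C_{i+1}$ to be invertible. This overwrites $C_i$ with a copy of $C_{i+1}$, and only multiplies $U$ by general linear groups.

We may also add zero rows at the beginning of the grid, which does not change $R(d)$. After adding one, overwriting the rows $2,\dots,i-1$ in this order produces an extra copy of the term in row $i$. To delete a term, we overwrite its copies from the last to the first. This proves i). For ii), we produce an extra copy of $M_a$ and apply the first construction to its last copy.
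\end{proof}

In particular, we may remove a chain from a list, or insert in a list a matrix whose entries are new coordinates. In the next two lemmas, dots stand for chains which are left untouched.

\begin{lem}\label{ext}
Let $L$ and $Q$ be chains on $S$ with $n$ terms, with maps $l_i$ and $q_i$.

i) Let $V=\bigoplus_{i<n}\Hom(Q_i,L_{i+1})$, a vector bundle over $S$ with universal point $(\xi_i)$. Let $H_\xi$ be the chain on $V$ with terms $L_i\oplus Q_i$ and maps $\left(\begin{smallmatrix}l_i&\xi_i\\0&q_i\end{smallmatrix}\right)$. If $(S;\cdots|L|Q|\cdots)$ is realizable, so is $(V;\cdots|H_\xi|\cdots)$.

ii) Let $S'$ be the $S$-scheme of morphisms of chains $L\to Q$. If $(S;\cdots|L\oplus Q|\cdots)$ is realizable, so is $(S';\cdots|L|Q|\cdots)$.
\end{lem}

\begin{proof}
Consider commutative triangular arrays of vector bundles $H_{ij}$, $0\le i\le j\le n+1$, of rank $\rk Q_i+\rk L_j$, with maps increasing either index. The \emph{border} of an array is the chain
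$$H_{00}\to H_{01}\to\dots\to H_{0,n+1}\to H_{1,n+1}\to\dots\to H_{n+1,n+1},$$
and its \emph{diagonal} is the chain $(H_{ii})$. The three corners are zero. The composite $H_{0j}\to H_{ij}\to H_{i,n+1}$ factors through $H_{0,n+1}$, so it vanishes. We call the array \emph{exact} if all these complexes are short exact sequences. This is an open condition.

An exact array gives a short exact sequence of chains
$$0\to(H_{0i})\to(H_{ii})\to(H_{i,n+1})\to0.$$
It is determined by this sequence up to unique isomorphism. Indeed, exactness forces $H_{ij}$ to be the push-out of $H_{ii}$ along $H_{0i}\to H_{0j}$, and the maps starting from $H_{ij}$ are then given by its universal property. Conversely, these push-outs form an exact array for any short exact sequence of chains of the given ranks.

We can pass from the border to the diagonal by Lemma \ref{moves}. We cross each square by deleting one corner and inserting the opposite one, and finally we delete the terms $H_{i,i+1}$. The same steps in reverse order lead from the diagonal to the border. In both cases, the scheme obtained classifies the arrays which extend the initial chain, with frames of the new terms. We restrict it to the exact arrays.

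i) Starting from the border $L|Q$, we obtain the scheme of extensions $H$ of $Q$ by $L$, with frames of the $H_i$ and of the push-outs. Require the last $\rk Q_i$ vectors of the frame of $H_i$ to project to a frame of $Q_i$. They define a splitting $H_i=L_i\oplus Q_i$, hence a point $\xi$ of $V$ with $H=H_\xi$. Over $V$, the remaining data are frames of the push-outs and frames of the $L_i\oplus Q_i$ ending with a frame of $Q_i$. This is a stable projection.

ii) Starting from the diagonal $L\oplus Q$, we obtain a product of bundles of frames over the scheme of subchains, made of subbundles, with the same ranks as $L$. The subchains complementary to $Q$ form an open subscheme, and they are the graphs of the morphisms $L\to Q$. Each graph is isomorphic to $L$, with quotient isomorphic to $Q$.
\end{proof}

\begin{lem}\label{ops}
i) Let $X:A\to A'$ be a matrix, and let $Q$ be a chain with composite map $\overline Q:Q_1\to Q_n$. Let $S'$ be the $S$-scheme of pairs $\alpha:A\to Q_1$, $\beta:A'\to Q_n$ with $\overline Q\alpha=\beta X$. If $(S;\cdots|X|Q|\cdots)$ is realizable, so is $(S';\cdots|X|Q|\cdots)$.

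ii) Let $X,X'$ be matrices and $x,x'$ functions. The following replacements in a list preserve realizability, with the same scheme $S$:
$$X|X'\leadsto X\oplus X',\qquad X|X'\leadsto X'|X,\qquad X\leadsto X|X,\qquad x|x'\leadsto xx'.$$
\end{lem}

\begin{proof}
By repeating terms, replace $X$ and $Q$ by the chains with $n+1$ terms
$$\tilde L=(A=\dots=A\to A'),\qquad\tilde Q=(Q_1\to\dots\to Q_n=Q_n).$$
The chain $H_\xi$ of Lemma \ref{ext} is isomorphic to $\tilde L\oplus\tilde Q$. Indeed, a subchain complementary to $\tilde L$ is given by the summand $Q_n$ of the $n$-th term, its inverse images in the earlier terms, and its image in the last term. So $(S;\cdots|\tilde L\oplus\tilde Q|\cdots)$ is realizable.

A morphism $\tilde L\to\tilde Q$ is determined by its first and last components $\alpha$ and $\beta$, subject only to $\overline Q\alpha=\beta X$. Thus Lemma \ref{ext} ii) gives i).

Now take $Q=X'$. Deleting the middle term of $\tilde L\oplus\tilde Q$ gives $X\oplus X'$. A morphism $\tilde Q\to\tilde L$ is freely determined by its middle component, so these morphisms form a vector bundle over $S$. Hence Lemma \ref{ext} ii), with the two summands exchanged, gives $X'|X$.

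To duplicate $X$, insert after it a matrix $X'$ of new coordinates of the same size. Apply i) and require $\alpha$ and $\beta$ to be invertible. Then $X'=\beta X\alpha^{-1}$ is isomorphic to $X$, and the scheme is the product of $S$ with two general linear groups.

Finally, Lemma \ref{ext} i) turns $x|x'$ into $\left(\begin{smallmatrix}x&\xi\\0&x'\end{smallmatrix}\right)$. Where $\xi$ is invertible, this matrix is isomorphic to $1\oplus xx'$. The morphisms from $1$ to $xx'$ form an affine line over $S$, so Lemma \ref{ext} ii) gives $1|xx'$. We then remove the first item.
\end{proof}

\begin{prop}\label{calc}
Let $x=x_1|\cdots|x_n$ be a list of functions such that $(S;x)$ is realizable. The following pairs are realizable:

i) $(S\times\A^1;x|y)$, where $y$ is the new coordinate;

ii) $(S;x|a)$, where $a$ is a monomial in the $x_i$;

iii) $(S\times\A^I;x|\sum_{i\in I}\lambda_ix_i)$, where $I\subset\{1,\dots,n\}$ and the $\lambda_i$ are the new coordinates;

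iv) $(\{x_i=0\};x)$, for any $i$.
\end{prop}

\begin{proof}
We have already seen i). Requiring $y$ to be invertible gives the monomial $1$, and Lemma \ref{ops} gives the other monomials. For iii), we append the matrix $\diag(x_i)_{i\in I}$ by Lemma \ref{ops}. We insert a term of rank one before it and another after it, with maps given by new coordinates $(v_i)$ and $(v'_i)$. Deleting the two middle terms leaves the function $\sum v'_iv_ix_i$. Where the $v_i$ are invertible, $\lambda_i=v'_iv_i$ defines a stable projection to $S\times\A^I$. For iv), we insert a term of rank zero in the middle of the chain $x_i$, and delete it again.
\end{proof}

Propositions \ref{grid} and \ref{calc} give at once the following result.

\begin{thm}\label{generic}
Let $A_1,\dots,A_p$ be finite sets of monomials in $x_1,\dots,x_n$. In the affine space with coordinates $x_i$ and $\lambda_{l,a}$ $(a\in A_l)$, let $\X$ be defined by
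$$\sum_{a\in A_l}\lambda_{l,a}\,a=0,\qquad l=1,\dots,p.$$
Then $\F\succ\X$ for some rectangular fibre $\F$.
\end{thm}

\begin{rems}
1) Taking each $A_l$ to have one element and inverting the coefficients, we obtain every scheme defined by a monomial ideal. In particular, a fibre can have any multiplicity along a component.

2) Every affine toric variety $\Spec\Z[\Gamma]$, normal or not, satisfies $Z\succ\Spec\Z[\Gamma]$ for some component $Z$ of a rectangular fibre. To see this, choose $n$ generators of the semigroup $\Gamma$ and a basis $(a_l-b_l)$ of their lattice of relations $L\subset\Z^n$, with $a_l,b_l\in\mathbb N^n$. Consider the equations $x^{a_l}=\lambda_lx^{b_l}$ with $\lambda_l$ invertible. The closure of the locus where all the $x_i$ are invertible is a component, with ring $\Z[\mathbb N^n+L]\simeq\Z[\Gamma]\otimes\Z[L]$.
\end{rems}

\section{The components of the fibre}

The coefficients in Theorem \ref{generic} cannot be given fixed values, since the components of a fibre are rational. We will instead make three components impose three different conditions on the same coefficients. That rank conditions on a generic matrix with prescribed zeros can encode configurations of points is an idea found in the work of Belkale and Brosnan [BB].

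We first need a form of von Staudt's construction; compare [Mn] and [LV]. For distinct indices $i,i',i''$, we say that points $p_1,\dots,p_\ell$ of $\mathbb P^2$ \emph{satisfy} the triple $(i,i',i'')$ if $\det(p_i,p_{i'},p_{i''})=0$.

\begin{lem}\label{staudt}
Let $Y$ be an affine scheme. There are a non-empty finite set $\mathcal T$ of triples and a $PGL_3$-stable open subscheme $\Omega\subset(\mathbb P^2)^\ell$, non-empty in every characteristic, with the following properties. On $\Omega$, we have $p_{i'}\ne p_{i''}$ for every $(i,i',i'')\in\mathcal T$. The subscheme $C\subset\Omega$ of configurations satisfying all the triples is equivariantly isomorphic to $PGL_3\times Y$.
\end{lem}

\begin{proof}
Define $Y$ in $\Spec\Z[y_1,\dots,y_n]$, $n\ge1$, by equations $f=g$, where $f$ and $g$ are distinct polynomials with non-negative coefficients. Write $(a,b)$ for $[a:b:1]$, and put $\infty_m=[1:m:0]$ and $\infty=[0:1:0]$. We begin with the projective frame $(0,0),(1,1),\infty_0,\infty$ and the points $(y_i,y_i)$. We then construct new points as intersections of lines, by the rules
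\begin{align*}
(a,b)&=\langle(a,a),\infty\rangle\cap\langle(b,b),\infty_0\rangle,\\
(b,b)&=\langle(a,b),\infty_0\rangle\cap\langle(0,0),(1,1)\rangle,\\
\infty_m&=\langle(0,0),(1,m)\rangle\cap\langle\infty_0,\infty\rangle,\\
(a,ma+c)&=\langle(a,a),\infty\rangle\cap\langle(0,c),\infty_m\rangle.
\end{align*}
In each rule, the two points spanning a line are distinct and the two lines are distinct, for all values of the letters in any field. Starting from $(a,a)$, $(m,m)$ and $(c,c)$, the rules produce $(ma+c,ma+c)$. So finitely many steps produce $(f,f)$ and $(g,g)$ for every equation of $Y$.

Number all these points. The set $\mathcal T$ contains one triple for each $y_i$, placing $(y_i,y_i)$ on $\langle(0,0),(1,1)\rangle$. It contains two triples for each constructed point, placing it on its two lines. It also contains one triple for each equation, placing $(f,f)$ on $\langle(g,g),\infty_0\rangle$.

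Define $\Omega$ by the following conditions: the first four points form a frame; the next $n$ points are off the line $\langle p_3,p_4\rangle$; $p_{i'}\ne p_{i''}$ for each triple; and the two lines attached to each constructed point are distinct. Given a point of $C$ with values in any scheme, a unique element of $PGL_3$ brings its frame to the standard position. The next $n$ points then have the form $(y_i,y_i)$. The other points are determined by the rules, and the last triples are the equations of $Y$.
\end{proof}

\begin{thm}\label{main}
Let $Y$ be a quasi-projective scheme over $\Z$. For each of the properties i), ii), iii) of the introduction, there is a rectangular fibre $\F$ such that $\F_k$ has this property for $k=\Z$ and for every field $k$.
\end{thm}

\begin{proof}
The affine cone $\hat Y$ over a projective closure of $Y$ satisfies $\hat Y\succ Y$. So we may assume that $Y$ is affine and apply Lemma \ref{staudt}.

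Take coordinates $\mu_{ij}$ for $1\le i\le\ell$ and $1\le j\le3$, and coordinates $\lambda_c,\lambda'_c,\lambda''_c$ for each $c=(i,i',i'')\in\mathcal T$. Let $\Lambda$ be the open subscheme of this affine space where all the functions
$$\mu_{ij},\qquad\lambda_c,\qquad\mu_{i'1}\mu_{i''2}-\mu_{i'2}\mu_{i''1}$$
are invertible and where the points $p_i=[\mu_{i1}:\mu_{i2}:\mu_{i3}]$ form a configuration in $\Omega$. Put
$$h_{cj}=\lambda_c\mu_{ij}+\lambda'_c\mu_{i'j}+\lambda''_c\mu_{i''j},$$
and let $\Lambda_j\subset\Lambda$ be defined by $h_{cj}=0$ for all $c$.

The invertibility conditions on $\mu$ say that the points $p_i$ avoid the coordinate lines and that the lines $\langle p_{i'},p_{i''}\rangle$ avoid $[0:0:1]$. They hold for a general translate of any configuration in $\Omega$. Solving for the $\lambda_c$, we see that $\Lambda_j$ is an open subscheme of an affine space, non-empty in every characteristic. Moreover, $\Lambda_1$ and $\Lambda_2$ are transversal, since the Jacobian matrix of the $h_{c1},h_{c2}$ with respect to the $\lambda'_c,\lambda''_c$ is invertible.

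Let $\Theta=\Lambda_1\cap\Lambda_2\cap\Lambda_3$. Its equations are the linear relations $\lambda_c\mu_i+\lambda'_c\mu_{i'}+\lambda''_c\mu_{i''}=0$ between the rows of $\mu$. As $\mu_{i'}$ and $\mu_{i''}$ are part of a basis, such a relation exists exactly when the triple $c$ is satisfied, and it is then determined by $\lambda_c$. Thus $\Theta$ is the product of a torus with an open subscheme of $C=PGL_3\times Y$ which meets every fibre over $Y$. Therefore $\Theta\succ Y$.

We now apply Proposition \ref{calc}. Starting from three coordinates $t_1,t_2,t_3$, we form the functions $z_i=\sum_j\mu_{ij}t_j$. We then form the functions $\lambda_cz_i+\lambda'_cz_{i'}+\lambda''_cz_{i''}$ and set them equal to zero. This shows that $(\X;t_1|t_2|t_3)$ is realizable, where
$$\X=\{h_{c1}t_1+h_{c2}t_2+h_{c3}t_3=0,\ c\in\mathcal T\}\subset\Lambda\times\A^3.$$
The same holds for any subscheme of $\X$ defined by monomials in the $t_j$. By (\ref{transfer}), it suffices to verify each property on one of these subschemes. The arguments below are valid over $\Z$ and over any field $k$.

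i) Impose $t_1t_2=t_1t_3=t_2t_3=0$. The open subscheme $t_j\ne0$ is $\Lambda_j\times\Gm$. Its closure is a component $Z_j$, equal to the product of $\Lambda_j$ with the $j$-th coordinate axis. Hence $Z_1\cap Z_2\cap Z_3=\Theta\times\{0\}$.

ii) Use $\X$ itself. On the open subscheme where all the $z_i$ are invertible, we can solve for the $\lambda_c$, so this subscheme is open in an affine space. Its closure $Z$ is a component of $\X$. It contains $Z_1$, $Z_2$ and $Z_3$, because the $\mu_{ij}$ are invertible.

Let $e$ be the dimension of $\Lambda\times\A^3$ over $k$. Then $Z^{[e]}$ is defined in $Z$ by the first partial derivatives of all the functions vanishing on $Z$. The derivatives of the equation indexed by $c$ with respect to $t_j$ and $\mu_{ij}$ are $h_{cj}$ and $\lambda_ct_j$. So $Z^{[e]}\subset\Theta\times\{0\}$. Conversely, let $f$ vanish on $Z$. The restriction of $df$ to $\Theta\times\{0\}$ vanishes on the tangent bundles of the three smooth schemes $Z_j$. These span the tangent bundle of $\Lambda\times\A^3$, since $\Lambda_1$ and $\Lambda_2$ are transversal. Hence $Z^{[e]}=\Theta\times\{0\}$.

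iii) Impose $t_1^2=t_2^2=t_3^2=0$. The nilradical is generated by the $t_j$. Its cube is the part of degree three in $t$, which is
$$\big(\OO_\Lambda/(h_{cj})_{c,j}\big)\,t_1t_2t_3.$$
Its annihilator therefore defines $\Theta\times\{0\}$.
\end{proof}

Let now $k$ be an algebraically closed field. By a \emph{stratification} we mean a finite partition into irreducible locally closed subvarieties, such that the closure of each stratum is a union of strata.

\begin{cor}
Let $V$ be an irreducible variety over $k$, defined over a finite extension of the prime field. There is a rectangular fibre $\F$ such that every stratification of $\F_k$ has a stratum birational to $V\times\A^d$ for some $d$. In particular, some rectangular fibres have no stratification by unirational varieties.
\end{cor}

\begin{proof}
We may assume that $V$ is affine. Taking the union of its conjugates, we see that $V$ is a component of $Y_k$ for an affine scheme $Y$ over $\Z$. Choose $\F$ and $Z_1,Z_2,Z_3$ as in Theorem \ref{main} i). Each $Z_j$ is the closure of the stratum containing its generic point, so it is a union of strata. Hence $Z_1\cap Z_2\cap Z_3$ is a union of strata, and each of its components is the closure of a stratum. One of these components is birational to $V\times\A^d$. For the last assertion, take for $V$ a curve of positive genus.
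\end{proof}

Since products of copies of $\A^1$ and $\Gm$ are rational, the pavings of convolution fibres in [Hai, Corollary 1.2] cannot in general be chosen to be stratifications either.

Our last result shows that two is the least number of components whose intersection can fail to be rational. Its proof uses a chain of three matrices.

\begin{thm}\label{two}
Assume that the characteristic of $k$ is not $2$, $3$ or $17$. There is a rectangular fibre with two irreducible components $Z_1,Z_2$ over $k$, such that a component of $Z_1\cap Z_2$ has a dominant rational map to the curve of genus two
$$y^2=(q^2+q+1)(q^4+3q^3+3q+1).$$
\end{thm}

\begin{proof}
By Proposition \ref{calc}, we may impose $t_1t_2=0$ and form two linear combinations $x,x'$ of $t_1,t_2$ with indeterminate invertible coefficients. After rescaling $t_1$, $t_2$ and $x'$, we obtain the realizable pair $(S;x|x')$, where
$$S=\Spec\Z[q^{\pm1},t_1,t_2]/(t_1t_2),\qquad x=t_1+t_2,\qquad x'=t_1+qt_2.$$
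Let $e$ run over the six intervals $1,2,3,12,23,123$ of $\{1,2,3\}$, and let $|e|$ be the cardinality of $e$. Put $\nu_{123}=3$ and $\nu_e=1$ otherwise, and set
$$D_e=\diag\big(x^{|e|+\nu_e}x'^{\,|e|-\nu_e},\ x^{|e|-\nu_e}x'^{\,|e|+\nu_e}\big).$$
For $\alpha_e,\beta_e\in GL_2$, write $X_e=\beta_eD_e\alpha_e^{-1}$. Let $\X\subset S\times GL_2^{12}$ be defined by
\begin{equation}\label{mult}
X_{12}=X_2X_1,\qquad X_{23}=X_3X_2,\qquad X_{123}=X_3X_2X_1.
\end{equation}

We first show that $\F\succ\X$ for some rectangular fibre. By Lemma \ref{ops}, the list $D_3|D_{23}|D_{123}|D_{12}|D_2|D_1$ is realizable on $S$. Adjoin the coordinates $\alpha_1,\beta_1,\beta_2$. Apply Lemma \ref{ext} i) to
$$L=(0\to0\to\OO^2\xrightarrow{D_2}\OO^2),\qquad Q=(\OO^2\xrightarrow{D_1}\OO^2\to0\to0).$$
It gives the chain with successive maps $D_1,\xi,D_2$. Require $\xi$ to be invertible, put $\alpha_2=\beta_1\xi^{-1}$, and delete the third term. The chain is now isomorphic to the one with maps $X_1,X_2$.

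We then use Lemma \ref{ops} i) four times, always with invertible $\alpha$ and $\beta$, removing each $D_e$ after its use. First we compare the chain with $D_{12}$. Next we extend it by a matrix $X$ of new coordinates and compare it with $D_{123}$. We delete its first term and compare it with $D_{23}$. Finally we delete its first term again and compare it with $D_3$. The last comparison says that $X=X_3$, and the other three give (\ref{mult}). The scheme obtained is $\X$.

We now work over $k$. Let $\Lambda=\Gm\times GL_2^{12}$, with coordinates $q,\alpha_e,\beta_e$, and put
$$A_e=\beta_e\alpha_e^{-1},\qquad B_e=\beta_e\diag(q^{-\nu_e},q^{\nu_e})\alpha_e^{-1}.$$
Let $\Lambda_1$ and $\Lambda_2$ be the subschemes where the $A_e$, respectively the $B_e$, satisfy (\ref{mult}). Solving for $\beta_{12},\beta_{23},\beta_{123}$ shows that both are isomorphic to $\Gm\times GL_2^9$. Where $t_1\ne0$ we have $X_e=t_1^{2|e|}A_e$, and where $t_2\ne0$ we have $X_e=(qt_2^2)^{|e|}B_e$. So the product of $\Lambda_j$ with the $t_j$-axis is a component of $\X$, and these two components meet in $\Lambda_1\cap\Lambda_2$. By \S2.1, it suffices to find a component of $\Lambda_1\cap\Lambda_2$ which dominates the curve.

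On $\Lambda_1\cap\Lambda_2$, define $g_0=1$ and $g_i=(A_i\cdots A_1)^{-1}B_i\cdots B_1$. For $e=\{i+1,\dots,j\}$, the matrix $g_jg_i^{-1}$ is conjugate to $A_e^{-1}B_e$, hence to $\diag(q^{-\nu_e},q^{\nu_e})$. In particular $\det g_i=1$. On $2\times2$ matrices, consider the bilinear form $\det(g+g')-\det g-\det g'$. It has determinant $1$ in the standard basis, and on $SL_2$ it equals the trace of $g'g^{-1}$. Put $\sigma=q+q^{-1}$ and $\sigma'=\sigma^3-3\sigma$. If $\delta$ is the determinant of the four vectors $g_0,\dots,g_3$, then
\begin{equation}\label{gram}
\delta^2=\det\begin{pmatrix}2&\sigma&\sigma&\sigma'\\ \sigma&2&\sigma&\sigma\\ \sigma&\sigma&2&\sigma\\ \sigma'&\sigma&\sigma&2\end{pmatrix}
=(\sigma-2)^3(\sigma+1)^3(\sigma^2+3\sigma-2).
\end{equation}
Hence $y=q^2\delta/\big((q-1)(\sigma-2)(\sigma+1)\big)$ satisfies the stated equation. By the assumption on the characteristic, the three roots of $(\sigma+1)(\sigma^2+3\sigma-2)$ are distinct and different from $\pm2$. So the sextic in $q$ has distinct roots, and the curve has genus two.

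It remains to see that $q$ is not constant on some component. For all but finitely many $q$, the matrix in (\ref{gram}) is non-singular and $q^6\ne1$. This matrix is then the Gram matrix of a basis $g'_0,\dots,g'_3$ of the space of $2\times2$ matrices, and each $g'_i$ lies in $SL_2$. For $e=\{i+1,\dots,j\}$, the matrix $g'_jg_i'^{-1}$ has the distinct eigenvalues $q^{\pm\nu_e}$. We may therefore choose $\alpha_e=\beta_e$ so that $B_e=g'_jg_i'^{-1}$. Then $A_e=1$, and we have a point of $\Lambda_1\cap\Lambda_2$ with the given value of $q$.
\end{proof}

\begin{rems}
1) Theorem \ref{main} iii) with $Y=\Spec\Z/p\Z$ shows that, for every prime $p$, the structure sheaf of some rectangular fibre has $p$-torsion. So the fibre need not be flat over $\Z$, although its cells are. A different dependence on large primes, in the intersection forms of the fibres, was found by Williamson [W].

2) The fibre attached to a word in a Levi subgroup is the same in the Levi subgroup and in the whole group. Hence all these fibres also occur in types $B$, $C$ and $D$ of large rank, and in the corresponding affine flag varieties.

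3) Two questions are not settled here. The first is whether Theorem \ref{main} i) holds with two components; Theorem \ref{two} only shows that rationality is no obstruction. The second is whether every singularity defined over $\mathbb Q$ occurs, up to a smooth factor, on the fibre itself. Theorem \ref{main} produces all of them on subschemes attached to the fibre, and Theorem \ref{generic} produces on the fibre those given by equations with indeterminate coefficients.
\end{rems}

\section{References}

\noindent{\bf [BB]} {\sc P. Belkale, P. Brosnan}, Matroids, motives, and a conjecture of Kontsevich, {\em Duke Math. J.}, {\bf 116}, (2003), 147--188.

\noindent{\bf [CFR]} {\sc G. Cerulli Irelli, E. Feigin, M. Reineke}, Quiver Grassmannians and degenerate flag varieties, {\em Algebra Number Theory}, {\bf 6}, (2012), 165--194.

\noindent{\bf [CHL]} {\sc M. A. de Cataldo, T. J. Haines, L. Li}, Frobenius semisimplicity for convolution morphisms, {\em Math. Z.}, {\bf 289}, (2018), 119--169.

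\noindent{\bf [De]} {\sc M. Demazure}, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, {\bf 7}, (1974), 53--88.

\noindent{\bf [Du]} {\sc O. Dudas}, Note on the Deodhar decomposition of a double Schubert cell, arXiv:0807.2198.

\noindent{\bf [E]} {\sc J. N. Eberhardt}, Coherent Soergel theory, arXiv:2612.27587.

\noindent{\bf [G01]} {\sc S. Gaussent}, The fibre of the Bott-Samelson resolution, arXiv:math/0103009; {\em Indag. Math.}, {\bf 12}, (2001), 453--468.

\noindent{\bf [G03]} {\sc S. Gaussent}, Corrections and new results on ``The fibre of the Bott-Samelson resolution'', {\em Indag. Math.}, {\bf 14}, (2003), 31--33.

\noindent{\bf [Hai]} {\sc T. J. Haines}, Cellular pavings of fibers of convolution morphisms, {\em \'Epijournal G\'eom. Alg\'ebrique}, {\bf 9}, (2025), Article 9.

\noindent{\bf [H\"a]} {\sc M. H\"arterich}, The $T$-equivariant cohomology of Bott-Samelson varieties, arXiv:math/0412337.

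\noindent{\bf [LV]} {\sc S. H. Lee, R. Vakil}, Mn\"ev-Sturmfels universality for schemes, in {\em A celebration of algebraic geometry}, Clay Math. Proc., {\bf 18}, (2013), 457--468.

\noindent{\bf [Ma]} {\sc P. Magyar}, Schubert polynomials and Bott-Samelson varieties, {\em Comment. Math. Helv.}, {\bf 73}, (1998), 603--636.

\noindent{\bf [Mn]} {\sc N. E. Mn\"ev}, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, {\em Lecture Notes in Math.}, {\bf 1346}, (1988), 527--543.

\noindent{\bf [V]} {\sc R. Vakil}, Murphy's law in algebraic geometry: badly-behaved deformation spaces, {\em Invent. Math.}, {\bf 164}, (2006), 569--590.

\noindent{\bf [W]} {\sc G. Williamson}, Schubert calculus and torsion explosion, {\em J. Amer. Math. Soc.}, {\bf 30}, (2017), 1023--1046.

\noindent{\bf [Z]} {\sc A. V. Zelevinsky}, Two remarks on graded nilpotent classes, {\em Russian Math. Surveys}, {\bf 40}, (1985), 249--250.

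\end{document}
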